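\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\se}{\sigma_{\rm e}}
\newcommand{\spp}{\sigma_{\rm p}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\wt}{\widetilde}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Infinite Darboux Chains]{Spectral Analysis of Infinite Darboux Chains for the Focusing NLS Hierarchy}
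\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 34L05, 34L40, 35Q55. Secondary: 34A55, 47A10.}
\keywords{Dirac operator, Darboux transformations, infinitely many solitons, transformation operators, inverse spectral problem.}

\begin{abstract}
Let $D(q)$ be the Lax operator of the focusing nonlinear Schr\"odinger hierarchy, with $q\in L^1_\loc(\R)$. Cascaval, Gesztesy, Holden, and Latushkin proved that $N$ Darboux transformations insert $N$ conjugate pairs of eigenvalues into its spectrum. We treat $N=\infty$. Given any sequence of distinct resolvent points $z_k$ in the upper half-plane, we construct a convergent chain of transformations which inserts all pairs $z_k,\bar z_k$, and we determine the spectrum and the essential spectrum of the limit. The sequence need not satisfy any boundedness, separation, or summability condition. If $q$ is asymptotically periodic at $+\infty$, exactly the closure of the inserted set is added to the spectrum. For general $q$ a further set, which we identify, can appear.

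If $q$ tends to zero in the mean at $+\infty$, the limiting operator is similar to $D(q)\oplus\bigoplus_k\diag(z_k,\bar z_k)$, and the transformation operator and its inverse have norm at most $2$. It follows that a subset of $\C$ is the spectrum of some $D(q)$ if and only if it is closed, symmetric about $\R$, and contains $\R$.
\end{abstract}

\maketitle

\section{Introduction}

Commutation methods add finitely many prescribed eigenvalues to a self-adjoint Schr\"odinger or Dirac operator on the line and leave the rest of the operator unchanged up to unitary equivalence; see Deift \cite{De}, Gesztesy and Teschl \cite{GT}, and Teschl \cite{Te}. The passage to infinitely many eigenvalues was studied by Gesztesy, Karwowski, and Zhao \cite{GKZ}. Their limits of KdV solitons give Schr\"odinger operators whose eigenvalues include any bounded countable set of negative numbers.

Our subject is the corresponding problem for the focusing nonlinear Schr\"odinger (${\rm NLS}_-$) hierarchy. Its Lax operator $D(q)$ is the maximal operator in $\cH=L^2(\R)^2$ generated by the non-self-adjoint expression
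\begin{equation}\label{1.1}
M(q)=i\begin{pmatrix} \frac{d}{dx}&-q\\ -\bar q&-\frac{d}{dx}\end{pmatrix},\qquad q\in L^1_\loc(\R).
\end{equation}
Let $\sigma,\spp,\se,\rho$ denote the spectrum, point spectrum, essential spectrum, and resolvent set. For points $z_k$ in the upper half-plane $\C_+$, write $Z$ for the set of all $z_k$ and $\bar z_k$, and $Z'$ for its set of accumulation points in $\C$. Cascaval, Gesztesy, Holden, and Latushkin \cite[Theorems 6.14, 6.15]{CGHL} showed that adding solitons at finitely many distinct points $z_k\in\rho(D(q))$ yields a potential $\wt q$ with
\begin{equation}\label{1.2}
\begin{gathered}
\sigma(D(\wt q))=\sigma(D(q))\cup Z,\qquad \spp(D(\wt q))=\spp(D(q))\cup Z,\\
\se(D(\wt q))=\se(D(q)).
\end{gathered}
\end{equation}
They also constructed bounded transformation operators intertwining $D(q)$ and $D(\wt q)$. These are products with one factor for each $z_k$, and no bound uniform in the number of factors is obtained.

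In later work, Koch and Tataru \cite{KT} analyzed the addition of a fixed number of solitons, multiple eigenvalues included, to backgrounds in Sobolev spaces. Haragus and Pelinovsky \cite{HP} studied the Lax operators of breathers on a constant background. Solutions with infinitely many solitons were constructed, under restrictions on the data, by Kamvissis \cite{Ka} and Schiebold \cite{Sc}. Other limits lead to solitons of large order \cite{BB} and to soliton gases; see \cite{GJZZ} and its references. We know of no extension of \eqref{1.2}, or of the transformation operators, to arbitrary infinite sequences, even for $q=0$. The difficulty is that the spectrum of a non-self-adjoint operator does not control its resolvent, so that new spectrum can appear in the limit.

Let $q\in L^1_\loc(\R)$, and let $z_k$, $k\ge1$, be any distinct points of $\rho(D(q))\cap\C_+$. We construct a chain of Darboux transformations with small norming constants whose limit $q_\infty$ satisfies
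\begin{align}
\sigma(D(q_\infty))&=\sigma(D(q))\cup Z\cup Z'\cup X,\label{1.3}\\
\se(D(q_\infty))&=\se(D(q))\cup Z'\cup X,\label{1.4}\\
\spp(D(q_\infty))\cap\rho(D(q))&=Z.\label{1.5}
\end{align}
The set $X$, defined in \eqref{5.1}, depends only on $q$ and $(z_k)$. It cannot be omitted in general. It can be omitted if $q$ is asymptotically periodic at $+\infty$, and also if the Blaschke condition
\begin{equation}\label{1.6}
\sum_k\frac{\Im z_k}{1+|z_k|^2}<\infty
\end{equation}
holds. If $\int_x^{x+1}|q|\to0$ as $x\to+\infty$, with no condition at $-\infty$, we prove the stronger statement
\begin{equation}\label{1.7}
D(q_\infty)=\cT\Big(D(q)\oplus\bigoplus_{k\ge1}\diag(z_k,\bar z_k)\Big)\cT^{-1},\qquad \|\cT\|=\|\cT^{-1}\|\le2 .
\end{equation}

The new results of this paper are thus:

$-$ The insertion of an arbitrary sequence of eigenvalues on an arbitrary background, with \eqref{1.3}--\eqref{1.5} (Theorem \ref{t5.2}).

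$-$ Transformation operators for $N=\infty$ with the universal bound \eqref{1.7} (Theorem \ref{t6.2}).

$-$ A characterization of all spectra and all essential spectra of the operators $D(q)$ (Corollary \ref{c6.3}).

$-$ An extension of \eqref{1.2} to infinite chains with unrestricted norming constants under the sharp condition \eqref{1.6}. The invariance of $\se$ holds here even if the $z_k$ lie in the spectrum (Theorem \ref{t3.3} and Remark \ref{r3.4}).
\smallskip

Several of our tools are borrowed. The basic step is modeled on double commutation \cite{GT}. Placing each new perturbation far from the earlier ones is the idea behind the sparse complex potentials of B\"ogli \cite{Bo} and Cuenin \cite{Cu}. Lower norms and their localization come from the theory of limit operators \cite{LaS}, \cite{LiS}.

Section 2 contains notation and estimates for lower norms. Section 3 treats single transformations and Blaschke chains, and Section 4 describes the basic step. The spectral identities are proved in Section 5 and the similarity in Section 6. As in \cite{CGHL}, only the time-independent problem is considered.

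\section{Lower Norms for ${\rm NLS}_-$ Dirac-Type Operators}

\begin{hypothesis}\label{h2.1}
All potentials belong to $L^1_\loc(\R)$.
\end{hypothesis}

This hypothesis is in force throughout. We write $|\cdot|$ for the norms of vectors and matrices, $W(F,G)=f_1g_2-f_2g_1$, $\cK F=(\bar f_2,-\bar f_1)^\top$, and
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
Q_q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix}.
\]
Then $M(q)-z=i\sigma_3(d/dx-U_q(z))$ with $U_q(z)=-iz\sigma_3+Q_q$. A \emph{$z$-wave function} of $q$ is a nonzero solution of $\Psi'=U_q(z)\Psi$. With $P_\Psi=\Psi\Psi^*/|\Psi|^2$ one has
\begin{equation}\label{2.1}
(\log|\Psi|)'=\Im z\,\tr(\sigma_3P_\Psi),\qquad |\Psi(x)|\le e^{|\Im z||x-y|}|\Psi(y)|.
\end{equation}
In particular, there are no real eigenvalues, and the propagator $Y_q(x,y)$ for $z=0$ is unitary.

Besides the scalar product of $\cH$ we use the indefinite form $[F,G]=(\sigma_3F,G)$. As in \cite{CGHL}, $z\in\se(D(q))$ means that there is a \emph{singular sequence}, that is, a weakly null sequence of unit vectors $F_n$ with $(D(q)-z)F_n\to0$. For all other $z$, the range of $D(q)-z$ is closed.

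\begin{theorem}[{\cite[Theorem 3.5 and Section 5]{CGHL}}]\label{t2.2}
$(i)$ The compactly supported elements of $\dom D(q)$ form a core, $D(q)^*=\sigma_3D(q)\sigma_3$, and $\cK$ commutes with $D(q)$. Every point of $\sigma(D(q))$ is an approximate eigenvalue.

$(ii)$ For $z\in\rho(D(q))$ there are $z$-wave functions $\Psi_\pm$, unique up to constant factors, which are square integrable near $\pm\infty$. They are linearly independent, and $\Psi_\pm(x)\to0$ as $x\to\pm\infty$.
\end{theorem}

Thus $D(q)$ is self-adjoint with respect to $[\cdot,\cdot]$. We call $\Psi_\pm$ the \emph{Weyl solutions}. Since $|\Psi_+||\Psi_-|\ge|W(\Psi_+,\Psi_-)|$ and the Wronskian is a nonzero constant, $1/|\Psi_\mp|$ is square integrable near $\pm\infty$ and tends to zero there.

For an open interval $I$, define the lower norm
\[
\nu_I(q,z)=\inf\|(D(q)-z)F\|,
\]
where $F$ runs over the unit vectors in $\dom D(q)$ with compact support in $I$. Put
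\[
\nu=\nu_\R,\qquad \nu_+=\lim_{a\to\infty}\nu_{(a,\infty)},\qquad \nu_-=\lim_{a\to\infty}\nu_{(-\infty,-a)}.
\]
Both limits are monotone. Clearly
\begin{equation}\label{2.2}
|\nu_I(q,z)-\nu_I(p,w)|\le|z-w|+\|q-p\|_{L^\infty(I)}.
\end{equation}
For scalar Lipschitz functions $\theta$,
\begin{equation}\label{2.3}
(M(q)-z)\theta F=\theta(M(q)-z)F+i\theta'\sigma_3F .
\end{equation}
By \eqref{2.1} and \eqref{2.3}, $\nu_\pm(q,z)=0$ for real $z$. Lower norms and spectra are symmetric under $z\mapsto\bar z$, so all spectral identities need only be checked in $\C_+$.

\begin{lemma}\label{l2.3}
$(i)$ $z\in\sigma(D(q))$ if and only if $\nu(q,z)=0$. Moreover, $z\in\se(D(q))$ if and only if $\nu_+(q,z)=0$ or $\nu_-(q,z)=0$.

$(ii)$ Let $(I_j)$ be a finite or infinite chain of open intervals, ordered from left to right. Suppose that consecutive intervals overlap in length at least $\ell$ and that the others are disjoint. Then
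\[
\nu_{\bigcup I_j}(q,z)\ge\inf_j\nu_{I_j}(q,z)-2/\ell .
\]
\end{lemma}

\begin{proof}
(i) The first claim follows from Theorem \ref{t2.2}(i). If $\nu_+$ or $\nu_-$ vanishes, there is a singular sequence whose supports escape to infinity. Conversely, let $(F_n)$ be singular. The functions $Y_q(\cdot,0)^{-1}F_n$ are bounded in $H^1(\R)^2$, so $F_n\to0$ in $L^2_\loc$. By \eqref{2.3}, cutting $F_n$ off near $[-a,a]$ changes $F_n$ and $(D(q)-z)F_n$ by $o(1)$. One of the two remaining pieces has norm at least $1/2$ for large $n$. Truncating it far out shows that $\min(\nu_{(a,\infty)},\nu_{(-\infty,-a)})=0$ for every $a$.

(ii) Using a cosine and a sine on each overlap, choose $\theta_j$ supported in $I_j$ with $\sum\theta_j^2=1$ and $\sum(\theta_j')^2\le4/\ell^2$ on the union. Apply \eqref{2.3} to each $\theta_jF$ and use the triangle inequality in $\bigoplus_j\cH$.
\end{proof}

Let $\zeta\in\rho(D(q))$. Apply \eqref{2.3} to $\Psi_-$, with $\theta$ falling from $1$ to $0$ on $[x,x+1]$. By \eqref{2.1},
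\begin{equation}\label{2.4}
\int_{-\infty}^x|\Psi_-|^2\le C|\Psi_-(x)|^2,\qquad C=e^{2|\Im\zeta|}\|(D(q)-\zeta)^{-1}\|^2 .
\end{equation}
We write
\[
p\approx q\quad\text{if}\quad\lim_{x\to+\infty}\int_x^{x+1}|p-q|=0 .
\]

\begin{lemma}\label{l2.4}
Suppose $p\approx q$.

$(i)$ There are bounded matrix functions $G$ and $B_z$, with $G$ locally absolutely continuous and $G\to I$, $B_z\to0$ at $+\infty$, such that
\begin{equation}\label{2.5}
(M(p)-z)G=\sigma_3G\sigma_3(M(q)-z)+B_z .
\end{equation}
Consequently, $\nu_+(p,z)=\nu_+(q,z)$.

$(ii)$ Let $\zeta\in\rho(D(p))\cap\rho(D(q))$, and let $\Psi,\Theta$ be $\zeta$-wave functions of $p,q$ which are not square integrable near $+\infty$. Then $P_\Psi-P_\Theta\to0$ at $+\infty$.
\end{lemma}

\begin{proof}
(i) For $n\in\mathbb Z$ put $A_n=Y_p(n+1,n)^{-1}Y_q(n+1,n)-I$. Then $|A_n|\le2$, and $A_n\to0$ as $n\to+\infty$ by Duhamel's formula. On $[n,n+1]$ let
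\[
G(x)=Y_p(x,n)\big(I+(x-n)A_n\big)Y_q(x,n)^{-1}.
\]
This function equals $I$ at the integers and tends to $I$ at $+\infty$. Moreover, $B=G'-Q_pG+GQ_q$ has norm $|A_n|$ on $[n,n+1]$. Identity \eqref{2.5} holds with $B_z=z(\sigma_3G\sigma_3-G)+i\sigma_3B$. It gives $\nu_+(p,z)\le\nu_+(q,z)$, and $p,q$ can be interchanged.

(ii) Since $|\Psi_+|/|\Psi_-|\to0$ at $+\infty$, we may assume that $\Psi$ and $\Theta$ are the Weyl solutions at $-\infty$. Put $g=|\Psi||\Theta|$ and $w=W(\Psi,\Theta)$, so that $|w'|\le|p-q|g$. Let $\varepsilon_a=\sup_{y\ge a-1}\int_y^{y+1}|p-q|$. By \eqref{2.1}, \eqref{2.4}, and the Schwarz inequality,
\[
|w(x)|\le|w(a)|+e^{2|\Im\zeta|}\varepsilon_a\int_{-\infty}^xg\le|w(a)|+C'\varepsilon_ag(x),\qquad x\ge a.
\]
As $g(x)\to\infty$ and $\varepsilon_a\to0$, we obtain $|P_\Psi-P_\Theta|=|w|/g\to0$.
\end{proof}

\section{Darboux Transformations at Arbitrary Nonreal Points}

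Let $\zeta=\xi+i\eta\in\C_+$, let $\Psi$ be any $\zeta$-wave function of $q$, and put $P=P_\Psi$, $P^\perp=I-P$. The \emph{Darboux transform} of $q$ generated by $\Psi$ and its \emph{Darboux matrix} are
\begin{equation}\label{3.1}
\wt q=q+4\eta P_{12},\qquad \Gamma(z)=P^\perp+b_\zeta(z)P,\qquad b_\zeta(z)=\frac{z-\zeta}{z-\bar\zeta}.
\end{equation}
Note that $|\wt q-q|\le2\eta$. The classical relation $\Gamma'+\Gamma U_q=U_{\wt q}\Gamma$ (cf.\ \cite[Theorem 2.6]{CGHL}) follows by substituting
\[
P'=(Q_q-i\xi\sigma_3)P-P(Q_q-i\xi\sigma_3)+\eta(\sigma_3P+P\sigma_3-2P\sigma_3P).
\]
The operators $D=D(q)$ and $\wt D=D(\wt q)$ have the same domain, and on it
\begin{align}
\wt D&=D+2i\eta(\sigma_3P\sigma_3-P),\label{3.2}\\
(\wt D-z)\Gamma(z)&=\sigma_3\Gamma(z)\sigma_3(D-z),\qquad z\in\C_+ .\label{3.3}
\end{align}
Applying $\Gamma(\zeta)=P^\perp$ to a second $\zeta$-wave function shows that
\[
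\Phi=\cK\Psi/|\Psi|^2
\]
is a $\zeta$-wave function of $\wt q$. Since $P_\Phi=P^\perp$, the transform of $\wt q$ generated by $\Phi$ is $q$.

\begin{lemma}\label{l3.1}
The spectra of $D$ and $\wt D$ agree outside $\{\zeta,\bar\zeta\}$, and so do their point spectra. For every open interval $I$,
\begin{equation}\label{3.4}
|b_\zeta(z)|\,\nu_I(q,z)\le\nu_I(\wt q,z)\le|b_\zeta(z)|^{-1}\nu_I(q,z),\qquad z\in\C_+\setminus\{\zeta\}.
\end{equation}
Moreover, $\se(\wt D)=\se(D)$.
\end{lemma}

\begin{proof}
The singular values of $\Gamma(z)$ are $1$ and $|b_\zeta(z)|$. Hence \eqref{3.3} proves everything except the last assertion at $z=\zeta$. By symmetry it suffices to exclude that $\zeta\notin\se(D)$ while $\wt D-\zeta$ has a singular sequence $(F_n)$.

Suppose this happens. For the inverse transformation, \eqref{3.3} gives $(D-\zeta)P=\sigma_3P\sigma_3(\wt D-\zeta)$. As $PF_n$ is weakly null, it follows that $PF_n\to0$. Consider
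\[
L=P^\perp\sigma_3(D-\zeta)=\sigma_3(\wt D-\zeta)P^\perp
\]
as a bounded map from $\dom D$, with the graph norm, to $P^\perp\cH$. The range of $D-\zeta$ is closed and has codimension at most two. So the range of $L$ has finite codimension and is therefore closed. By \eqref{3.2},
\[
LF_n=P^\perp\sigma_3\big((\wt D-\zeta)F_n+2i\eta PF_n\big)\to0 .
\]
Thus $F_n-H_n\to0$ for suitable $H_n\in\ker L$, and hence $F_n-P^\perp H_n\to0$. But $P^\perp H_n$ lies in the finite-dimensional space $\ker(\wt D-\zeta)$. This is impossible for weakly null unit vectors $F_n$.
\end{proof}

For $\zeta\in\rho(D)$ put $R(z)=(D-z)^{-1}$ and
\begin{equation}\label{3.5}
T=I+2i\eta P^\perp R(\zeta).
\end{equation}
If $\Psi$ is not a Weyl solution, this is the transformation operator of \cite{CGHL}, and part (ii) below restates results of \cite[Section 6]{CGHL}. The differential operator $T(D-\zeta)$ is used in \cite{KT}. We give a proof which covers the Weyl solutions as well.

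\begin{lemma}\label{l3.2}
Let $\zeta\in\rho(D)\cap\C_+$. Then $\wt DT\supseteq TD$ and $T^*\sigma_3T=\sigma_3$.

$(i)$ If $\Psi=\Psi_\pm$, then $T$ is invertible and $\wt D=TDT^{-1}$.

$(ii)$ Let $\Psi=\Psi_++\gamma\Psi_-$, where $\gamma\ne0$ and $W(\Psi_+,\Psi_-)=1$, and put $e=(2\eta\gamma)^{1/2}\Phi$. Then $e$ and $\cK e$ are eigenfunctions of $\wt D$ for $\zeta$ and $\bar\zeta$. The map
\[
(F,\alpha,\beta)\mapsto TF+\alpha e+\beta\cK e
\]
is a bijection of $\cH\oplus\C^2$ onto $\cH$ which carries the form of $\sigma_3\oplus\sigma_1$ to $[\cdot,\cdot]$.
\end{lemma}

\begin{proof}
For $F\in\dom D$, \eqref{3.2} and \eqref{3.3} at $z=\zeta$ give
\[
(\wt D-\zeta)TF=(\wt D-\zeta)F+2i\eta\sigma_3P^\perp\sigma_3F=(D-\zeta)F+2i\eta P^\perp F=T(D-\zeta)F.
\]
They also give $(D-\bar\zeta)P^\perp R(\zeta)=\sigma_3P^\perp\sigma_3T$. Since
\[
T^+:=\sigma_3T^*\sigma_3=I-2i\eta R(\bar\zeta)\sigma_3P^\perp\sigma_3,
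\]
we obtain $T^+T=I$. Hence $\cH$ is the direct sum of $\ran T$ and $\ker T^+$, and these spaces are $[\cdot,\cdot]$-orthogonal.

By \eqref{3.2}, $\ker T^+$ consists of the solutions $F\in\cH$ of $M(\wt q)F=(\zeta P^\perp+\bar\zeta P)F$. The solutions of this system are spanned by $\Phi$ and $\cK\Phi$, which are pointwise orthogonal and have length $1/|\Psi|$.

In case (i), $1/|\Psi|\notin L^2(\R)$, so $T$ is onto. The inclusion $TDT^{-1}\subseteq\wt D$ is then an equality, because both sides are self-adjoint for $[\cdot,\cdot]$.

In case (ii), $1/|\Psi|\in L^2(\R)$, so $e,\cK e$ is a basis of $\ker T^+$. We have $[e,e]=[\cK e,\cK e]=0$ because $\zeta\notin\R$. The function $f=\gamma\Psi^*\Psi_-/|\Psi|^2$ tends to $0$ at $-\infty$ and to $1$ at $+\infty$, and
\[
f'=2\eta\gamma\,\Psi^*\sigma_3P^\perp\Psi_-/|\Psi|^2=4\eta\gamma\,\phi_1\phi_2 .
\]
Therefore $[e,\cK e]=4\eta\gamma\int\phi_1\phi_2=1$.
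\end{proof}

We denote by $\tau_\zeta q$ the isospectral transform generated by $\Psi_-$. The first extension of \eqref{1.2} is the following.

\begin{theorem}\label{t3.3}
Assume Hypothesis \ref{h2.1}. Let $(z_k)$ be a finite or infinite sequence in $\C_+$ satisfying \eqref{1.6}, with repetitions allowed. Let $q_0=q$, and let $q_k$ be any Darboux transform of $q_{k-1}$ at $z_k$. Let $\wt q$ be the last term of the chain or, for an infinite chain, the $L^1_\loc$-limit of a subsequence. Then $\se(D(\wt q))=\se(D(q))$, and the spectra and the point spectra agree outside $Z$.

If the $z_k$ are distinct points of $\rho(D(q))$ and no step is generated by a Weyl solution, then \eqref{1.2} holds.
\end{theorem}

\begin{proof}
Finite chains are covered by Lemmas \ref{l3.1} and \ref{l3.2}. For an infinite chain fix $z\in\C_+\setminus Z$. Then $\beta=\prod_k|b_{z_k}(z)|>0$, and the product $\Gamma_k(x)$ of the first $k$ Darboux matrices has singular values $1$ and at least $\beta$, or both in $[\beta,1]$. Pass to a further subsequence along which $\Gamma_k(0)$ converges. Solutions depend continuously on the potential in $L^1_\loc$. So $\Gamma_k(x)$ converges to a matrix $\Gamma(x)$ with singular values in $[\beta,1]$ which maps $z$-wave functions of $q$ to those of $\wt q$. Hence
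\[
D(\wt q)-z=\sigma_3\Gamma\sigma_3(D(q)-z)\Gamma^{-1},
\]
and $z$ has the same spectral type for both operators.

A point $z\in Z\cap\C_+$ occurs only finitely often in the sequence. Apply the preceding argument to a tail of the chain, and the finite case to the initial part.
\end{proof}

If $\sum\Im z_k<\infty$, then $q_k-q$ converges uniformly for every choice of wave functions, so the limit always exists.

We shall need multisolitons for two counterexamples. For distinct $w_1,\dots,w_m\in\C_+$ and $c\in(\C\cup\{\infty\})^m$, let $s(w;c)$ be obtained from $0$ by $m$ transformations. The $j$th is generated by the image of $(c_je^{-iw_jx},e^{iw_jx})^\top$, read projectively, under the preceding Darboux matrices. The potential $s(w;c)$ is continuous in $c$, locally uniformly in $x$. By the classical permutability of Darboux transformations \cite[Sect.~4.2]{MS}, it does not depend on the order of the pairs $(w_j,c_j)$. This gives three rules.
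\begin{itemize}
\item[(S1)] The translation $x\mapsto x+y$ multiplies $c_j$ by $e^{-2iw_jy}$.
\item[(S2)] An entry $c_j=\infty$ can be deleted if every other $c_l$ is multiplied by $b_{w_j}(w_l)$. For $c_j=0$ one divides instead. (Perform this step first.) In particular, $s(w;c)=0$ if all entries are $0$ or $\infty$.
\item[(S3)] For $\zeta\notin\{w_j\}$, the map $\tau_\zeta$ multiplies each $c_j$ by $b_\zeta(w_j)$.
\end{itemize}

\begin{remark}\label{r3.4}
Condition \eqref{1.6} is sharp in Theorem \ref{t3.3}. Let $(z_k)$ be any sequence of distinct points violating it, and let $q=0$. Given $c_1,\dots,c_n\in\C\setminus\{0\}$, put $c_{n+1}=\dots=c_N=0$. Since $\prod_{j>n}|b_{z_j}(z_l)|=0$ for $l\le n$, rule (S2) shows that the resulting potential tends to $0$ locally uniformly as $N\to\infty$. Fix $N>n$ so that its modulus is less than $1/n$ on $[-n,n]$. Replace the zeros by nonzero numbers small enough to preserve this, and repeat. Every step of the resulting chain inserts a pair of eigenvalues, yet a subsequence converges to $0$.
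\end{remark}

\section{Inserting a Pair of Eigenvalues Near $+\infty$}

In Remark \ref{r3.4} each new soliton displaces the earlier ones. We now cancel this displacement by an isospectral step.

Let $\zeta=\xi+i\eta\in\rho(D(p))\cap\C_+$. Let $\Psi_-$ be the Weyl solution of $p$ at $-\infty$, with $|\Psi_-(0)|=1$, and put $\hat p=\tau_\zeta p$. By Lemma \ref{l3.2}(i), $\zeta\in\rho(D(\hat p))$. The wave function $\Theta_+=\cK\Psi_-/|\Psi_-|^2$ of $\hat p$ is square integrable near $+\infty$, so it is a Weyl solution. Normalize the other one by $W(\Theta_+,\Theta_-)=1$. For $\gamma\in\C$ define
\[
\Theta_\gamma=\Theta_++\gamma\Theta_-,\qquad P_\gamma=P_{\Theta_\gamma},\qquad p^\gamma=\hat p+4\eta(P_\gamma)_{12}.
\]
Then $p^0=p$. Let $T_\gamma$, and for $\gamma\ne0$ also $e_\gamma$, be given by Lemma \ref{l3.2} for the step $\hat p\mapsto p^\gamma$. The operator $T_0$ is invertible, and we put
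\begin{equation}\label{4.1}
V_\gamma=T_\gamma T_0^{-1}=I+2i\eta(P_0-P_\gamma)(D(\hat p)-\zeta)^{-1}T_0^{-1}.
\end{equation}

\begin{lemma}\label{l4.1}
$(i)$ Let $\gamma\ne0$. Then $D(p^\gamma)V_\gamma\supseteq V_\gamma D(p)$, and Lemma \ref{l3.2}$(ii)$ remains true with $V_\gamma$ in place of $T_\gamma$. Moreover, $\|e_\gamma\|\ge1$, $p^\gamma\approx\tau_\zeta^2p$, and $p^\gamma-p\to0$ at $-\infty$.

$(ii)$ Let $a\in\R$ and $\gamma\to0$. Then $P_\gamma-P_0$ and $p^\gamma-p$ tend to zero uniformly on $(-\infty,a]$, and $\int_{-\infty}^a|e_\gamma|^2\to0$. Both $V_\gamma$ and $V_\gamma^*$ converge strongly to $I$.
\end{lemma}

\begin{proof}
The operator statements in (i) follow from Lemma \ref{l3.2}, and $\|e_\gamma\|^2\ge[e_\gamma,\cK e_\gamma]=1$. At $+\infty$ we have $|\Theta_+|/|\Theta_-|\to0$, which gives $p^\gamma\approx\tau_\zeta\hat p$. On $(-\infty,a]$ the ratio $|\Theta_-|/|\Theta_+|\le|\Theta_-|^2$ is bounded, and it tends to zero at $-\infty$. This proves the claims about $P_\gamma$ and $p^\gamma$. For small $\gamma$ it also gives
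\[
|e_\gamma|^2=2\eta|\gamma||\Theta_\gamma|^{-2}\le8\eta|\gamma||\Theta_-|^2\quad\text{on }(-\infty,a].
\]
Strong convergence follows from \eqref{4.1} by dominated convergence.
\end{proof}

\section{Spectral Properties of Infinite Darboux Chains}

\begin{hypothesis}\label{h5.1}
Let $q\in L^1_\loc(\R)$, and let $z_k$, $k\ge1$, be distinct points of $\rho(D(q))\cap\C_+$.
\end{hypothesis}

Define an isospectral chain by $p_0=q$ and $p_k=\tau_{z_k}^2p_{k-1}$, and put
\begin{equation}\label{5.1}
X=\Big\{z\in\C\ \Big|\ \liminf_{k\to\infty}\nu_+(p_k,z)=0\Big\}.
\end{equation}
Next let $q_0=q$ and $q_k=(q_{k-1})^{\gamma_k}$, using Section 4 with $\zeta=z_k$ and a \emph{norming constant} $\gamma_k\ne0$. This is possible because $\sigma(D(q_{k-1}))=\sigma(D(q))\cup\{z_j,\bar z_j\mid j<k\}$. We write $V_k,e_k$ for the associated objects and $b_k=b_{z_k}$. Induction with Lemmas \ref{l2.4} and \ref{l4.1} gives
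\begin{equation}\label{5.2}
q_k\approx p_k,\qquad \nu_+(q_k,z)=\nu_+(p_k,z).
\end{equation}
For $q=0$, the $q_k$ are ordinary $k$-soliton potentials, by (S3).

We say that a statement holds \emph{for small norming constants} if it holds whenever $0<|\gamma_k|\le\varepsilon_k$ for all $k$. Here $\varepsilon_k>0$ may depend on $q$, on the sequence $(z_j)$, and on $\gamma_1,\dots,\gamma_{k-1}$.

\begin{theorem}\label{t5.2}
Assume Hypothesis \ref{h5.1}. For small norming constants, $q_k-q$ converges uniformly on every half-line $(-\infty,a]$, and $q_\infty=\lim q_k$ satisfies \eqref{1.3}--\eqref{1.5}.
\end{theorem}

\begin{proof}
\emph{Step 1: Choice of the constants.} Put $\delta_k=2^{-k^2}$ and $\ell_k=1/\delta_k$. Let $(K_k)$ be an increasing sequence of compact sets with union $\rho(D(q))\cap\C_+$. Choose $r_k\downarrow0$ with $2r_k<|z_i-z_j|$ for $i<j\le k$. Then
\[
L_k=\{\lambda\in K_k\mid |\lambda-z_j|\ge r_k\text{ for all }j<k\}
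\]
is a compact subset of $\rho(D(q_{k-1}))$.

Let $a_0=0$. Given $q_{k-1}$, choose $a_k>a_{k-1}+\ell_k$ so large that, for $|z|\le k$,
\begin{align}
\nu_{(a_k-\ell_k,\infty)}(q_{k-1},z)&\ge\nu_+(p_{k-1},z)-\delta_k,\label{5.3}\\
\nu_{(c,a_k)}(q_{k-1},z)&\le\nu_{(c,\infty)}(q_{k-1},z)+\delta_k,\qquad c\in\{-\infty,k\},\label{5.4}
\end{align}
and that all $\lambda$-wave functions of $q_{k-1}$ with $\lambda\in L_k$ satisfy
\begin{equation}\label{5.5}
\int_{-a_k}^{a_k}|\Psi|^2>k|\Psi(0)|^2 .
\end{equation}
The first two conditions can be met because the lower norms converge pointwise as $a_k\to\infty$ and are equicontinuous by \eqref{2.2}. The third can be met by compactness, since $L_k$ contains no eigenvalue.

Now require of $\gamma_k$ that
\begin{align}
|q_k-q_{k-1}|&\le\delta_k\quad\text{on }(-\infty,a_k],\label{5.6}\\
\nu_{(k+1,\infty)}(q_k,z_k)&\le\delta_k,\label{5.7}\\
\|(V_k-I)V_{k-1}\cdots V_{j+1}e_j\|&\le\delta_k,\qquad j<k,\label{5.8}
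\end{align}
and that the inequalities \eqref{5.5} with indices up to $k$ remain true for the wave functions of $q_k$. By Lemma \ref{l4.1}, all this holds for small $|\gamma_k|$. For \eqref{5.7} one cuts off $e_k$ on $[k+2,k+3]$ and far to the right, and uses \eqref{2.3}.

By \eqref{5.6} the limit $q_\infty$ exists, and
\begin{equation}\label{5.9}
|q_\infty-q_{k-1}|\le2\delta_k\quad\text{on }(-\infty,a_k].
\end{equation}
In particular $q_\infty-q\to0$ at $-\infty$, so $\nu_-(q_\infty,z)=\nu_-(q,z)$. From now on let $z\in\C_+$.

\emph{Step 2: The inclusions $\supseteq$ in \eqref{1.3} and \eqref{1.4}.} By \eqref{5.4} and \eqref{5.9},
\[
\nu_{(c,\infty)}(q_\infty,z)\le\nu_{(c,\infty)}(q_{k-1},z)+3\delta_k,\qquad c\in\{-\infty,k\},\quad k\ge|z| .
\]
Taking $c=-\infty$ gives $\sigma(D(q))\cup Z\subseteq\sigma(D(q_\infty))$. Taking $c=k$ and using \eqref{5.2} and \eqref{5.7} gives
\[
\nu_+(q_\infty,z)\le\liminf_{k\to\infty}\min\{\nu_+(p_k,z),|z-z_k|\}.
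\]
Hence $X\cup Z'\subseteq\se(D(q_\infty))$. Finally, let $z\in\se(D(q))$. Then either $\nu_-(q_\infty,z)=\nu_-(q,z)=0$, or $\nu_+(q,z)=0$. In the second case $z\in X$ by \eqref{3.4}.

\emph{Step 3: The reverse inclusions.} Let $z\notin\se(D(q))\cup Z'\cup X$ and $I_k=(a_k-\ell_k,a_{k+1})$. By \eqref{5.9}, two applications of \eqref{3.4}, and \eqref{5.3}, for large $k$ we have
\[
\nu_{I_k}(q_\infty,z)\ge\nu_{I_k}(q_k,z)-\delta_k\ge|b_k(z)|^2\nu_+(p_{k-1},z)-2\delta_k .
\]
Since $|b_k(z)|\ge|z-z_k|/(|z-z_k|+2\Im z)$, the right side exceeds some $\kappa>0$ for all large $k$. Lemma \ref{l2.3}(ii), applied to $I_n,I_{n+1},\dots$ with $n$ large, shows that $\nu_+(q_\infty,z)>0$. Thus $z\notin\se(D(q_\infty))$.

Suppose in addition that $z\notin\sigma(D(q))\cup Z$. Then $\beta=\inf_k|b_k(z)|>0$, and \eqref{3.4} gives $\nu(q_{n-1},z)\ge\beta^{2n}\nu(q,z)$. Adjoin $(-\infty,a_n)$ to the same chain of intervals. We obtain
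\[
\nu(q_\infty,z)\ge\min\{\beta^{2n}\nu(q,z)-2\delta_n,\ \kappa\}-2\delta_n .
\]
This is positive for large $n$, because $\delta_n=2^{-n^2}$. Hence $z\in\rho(D(q_\infty))$.

\emph{Step 4: Eigenvalues.} The vector $f_k=V_k\cdots V_{j+1}e_j$ is an eigenfunction of $D(q_k)$ for $z_j$. By \eqref{5.8} and $\|e_j\|\ge1$, it converges in $\cH$ to some $f\ne0$. If $F\in\dom D(q_\infty)$ has compact support, then $F\in\dom D(q_k)$ and $D(q_k)F\to D(q_\infty)F$. Hence $[f,D(q_\infty)F]=[z_jf,F]$, and $D(q_\infty)f=z_jf$ by Theorem \ref{t2.2}(i).

Conversely, let $\lambda\in(\rho(D(q))\cap\C_+)\setminus Z$. We claim that $\lambda\in L_k$ for infinitely many $k$. Otherwise, for every large $k$ there is $j(k)<k$ with $|\lambda-z_{j(k)}|<r_k$. The choice of $r_k$ forces $j(k+1)=j(k)$, and then $\lambda\in Z$, a contradiction. Since \eqref{5.5} holds for $q_\infty$ with $\ge$ in place of $>$, no $\lambda$-wave function of $q_\infty$ belongs to $\cH$.
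\end{proof}

\begin{corollary}\label{c5.3}
Assume Hypothesis \ref{h5.1}. Suppose that \eqref{1.6} holds, or that $q\approx u$ for a periodic $u\in L^1_\loc(\R)$. Then, for small norming constants,
\[
\sigma(D(q_\infty))=\sigma(D(q))\cup Z\cup Z',\qquad \se(D(q_\infty))=\se(D(q))\cup Z'.
\]
\end{corollary}

\begin{proof}
Let $z\in\C_+\setminus\se(D(q))$. We show that $z\notin X$. Under \eqref{1.6}, choose $n$ with $z\ne z_j$ for $j>n$. Then Lemma \ref{l3.1} gives
\[
\nu_+(p_k,z)\ge\nu_+(p_n,z)\prod_{j>n}|b_j(z)|^2>0,\qquad k>n .
\]

Now let $q\approx u$, where $u$ has period $\omega$. We have $\nu(u,\cdot)=\nu_+(u,\cdot)=\nu_+(q,\cdot)$, so $z$ and all $z_k$ lie in $\rho(D(u))$. Put $u_0=u$ and $u_k=\tau_{z_k}^2u_{k-1}$. Then $p_k\approx u_k$ by Lemma \ref{l2.4}(ii). By uniqueness, Weyl solutions of a periodic potential are Floquet solutions. Hence all $u_k$ and all Darboux matrices involved have period $\omega$. The monodromy matrices of $u_k$ and $u$ are therefore conjugate for all but finitely many spectral parameters, and by continuity their traces always agree.

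Since $\nu(u,z)>0$, the common Floquet multipliers at $z$ are $\mu^{\pm1}$ with $|\mu|<1$. By \eqref{2.1}, each monodromy matrix $\mathcal M$ of $u_k$, at any base point, has norm at most $e^{\omega\Im z}$. Its spectral projections $(\mathcal M-\mu^{\mp1})/(\mu^{\pm1}-\mu^{\mp1})$ are thus uniformly bounded. So the Green's function of $D(u_k)$ at $z$ is bounded by $C|\mu|^{|x-y|/\omega}$, with $C$ independent of $k$. Consequently $\nu_+(p_k,z)=\nu(u_k,z)$ is bounded away from zero.
\end{proof}

\begin{example}\label{e5.4}
Let $z_k=(3+1/k)i$ and $K=i[2,4]$. We construct $q$ with $K\subset\rho(D(q))$ and $2i\in X$. Thus $X$ cannot be omitted from \eqref{1.3} or \eqref{1.4}.

For each $m$ choose distinct $\eta_1,\dots,\eta_m\in[1/2,1]$, and put $w_j=i\eta_j$ and $c_j^{(k)}=\prod_{l\le k}b_l(w_j)^{-2}$. The limits
\[
\lim_{k\to\infty}\frac{\log c_j^{(k)}}{2\eta_jk}=\frac1{\eta_j}\log\frac{3+\eta_j}{3-\eta_j}
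\]
are distinct. By (S1), any limit of parameter vectors of translates of $s(w;c^{(k)})$, $k\to\infty$, therefore has at most one entry in $\C\setminus\{0\}$. By (S2) the corresponding potential is $0$ or a single soliton. For such potentials \eqref{3.4} and $\nu(0,z)=\Im z$ give $\nu\ge2/3$ on $K$. By compactness and \eqref{2.2}, there is $k_m\ge m$ such that $u_m=s(w;c^{(k_m)})$ satisfies $\nu_I(u_m,z)\ge1/2$ for $z\in K$ and all intervals $I$ of length $100$. Also $u_m\to0$ at $\pm\infty$.

Let $q=0$ on $(-\infty,0]$. On $(0,\infty)$ let $q$ be a concatenation of translates of restrictions $u_m|_{[-r,r]}$. Each $m$ is to occur with arbitrarily large $r$, and always $r>100$ and $|u_m(x)|\le1$ for $|x|\ge r-100$. An interval of length $100$ either lies in one piece, or $|q|\le1$ on it. Lemma \ref{l2.3}(ii) gives $\nu(q,z)\ge1/2-2/50$ on $K$, so $K\subset\rho(D(q))$.

Call $u$ a right limit of $p$ if $p(\cdot+x_n)\to u$ locally uniformly for some $x_n\to+\infty$. In that case $\nu_+(p,z)\le\nu(u,z)$. If $\zeta\in\rho(D(p))\cap\C_+$, then $\tau_\zeta u$ is a right limit of $\tau_\zeta p$. Indeed, by \eqref{2.4} every limit of $\Psi_-(\cdot+x_n)/|\Psi_-(x_n)|$ is square integrable near $-\infty$. By (S3), $v_m=s(w;1,\dots,1)$ is thus a right limit of $p_{k_m}$.

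At $x=0$ and $z=2i$, the product of the Darboux matrices leading to $v_m$ is $P^\perp+\beta P$. Here $P$ projects onto $(1,1)^\top$ and $|\beta|\le(3/5)^m$. Its columns are the initial values of Weyl solutions $\Psi_-$ and $-\Psi_+$. Hence $|\Psi_-(0)|\ge2^{-1/2}$ and $\Psi_-(0)-\Psi_+(0)=\beta(1,1)^\top$. Joining $\Psi_-$ to $\Psi_+$ by a cutoff on $[0,1]$ gives
\[
\nu_+(p_{k_m},2i)\le\nu(v_m,2i)\le C(3/5)^m ,
\]
with $C$ independent of $m$ by \eqref{2.1}. Therefore $2i\in X$.
\end{example}

\section{Transformation Operators for Infinitely Many Eigenvalues}

We now suppose that the background vanishes at $+\infty$. We show that the norm of a composition of widely separated steps is governed by the largest of their norms, rather than by the product.

Let $\chi_a$ be multiplication by the indicator function of $(a,\infty)$, and put
\[
\cN=\{N\in\mathcal B(\cH)\mid \|\chi_aN\|+\|N\chi_a\|\to0\text{ as }a\to+\infty\}.
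\]
This $*$-algebra contains $I-\chi_a$ and all bounded matrix functions tending to zero at $+\infty$. It is preserved by multiplication, on either side, with bounded matrix functions and with convolution operators having integrable kernels. For such a convolution $A$ this follows from $\|\chi_aA(I-\chi_{a/2})\|\to0$. Thus $\cN$ is an ideal in the $*$-algebra generated by $\cN$ and these operators. We write $\equiv$ for equality modulo $\cN$.

\begin{lemma}\label{l6.1}
In the setting of Section 4, suppose $p\approx0$. For $\gamma\ne0$ put
\[
H_\gamma=V_\gamma V_\gamma^*+(\cdot,e_\gamma)e_\gamma+(\cdot,\cK e_\gamma)\cK e_\gamma .
\]
Then $p^\gamma\approx0$, and $V_\gamma$ belongs to the above algebra, with $H_\gamma\equiv I$. For every $N\in\cN$, the operators $(V_\gamma-I)N$, $(V_\gamma^*-I)N$, and $(H_\gamma-I)N$ tend to zero in norm as $\gamma\to0$. Finally,
\begin{equation}\label{6.1}
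\limsup_{\gamma\to0}\|H_\gamma\|\le2+\pi/2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $E=\diag(1,0)$. Apply Lemma \ref{l2.4}(ii) twice, comparing with the zero potential. It gives $\hat p\approx0$, $p^\gamma\approx0$, and
\begin{equation}\label{6.2}
P_0\to I-E,\qquad P_{\Theta_-}\to E,\qquad P_\gamma\to E\quad(\gamma\ne0)\qquad\text{at }+\infty .
\end{equation}

Let $R(z)$ and $R_0(z)$ be the resolvents of $D(\hat p)$ and $D(0)$ at $z\in\{\zeta,\bar\zeta\}$. By \eqref{2.5}, $(D(\hat p)-z)GR_0(z)=I+N_z$ with $N_z\in\cN$. Hence
\[
R(z)-R_0(z)=(G-I)R_0(z)-R(z)N_z ,
\]
and $\|(R(z)-R_0(z))\chi_a\|\to0$. Taking adjoints for $z=\bar\zeta$ yields $R(\zeta)\equiv R_0(\zeta)$.

Since $D(0)$ is self-adjoint and diagonal, $C_0=I+2i\eta R_0(\zeta)$ is unitary and commutes with $E$. By \eqref{3.5} and \eqref{6.2},
\[
T_0\equiv U:=I-E+EC_0,\qquad T_\gamma\equiv E+(I-E)C_0\quad(\gamma\ne0).
\]
Both right sides are unitary, and $T_0^{-1}=\sigma_3T_0^*\sigma_3\equiv U^*$. Thus $V_\gamma V_\gamma^*\equiv I$. Finite-rank operators lie in $\cN$, so $H_\gamma\equiv I$.

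By Lemma \ref{l4.1}(ii), $\|(P_0-P_\gamma)N\|\to0$ for every $N\in\cN$. With \eqref{4.1} this proves the claims about $(V_\gamma-I)N$ and $(V_\gamma^*-I)N$. It also gives, in norm,
\[
V_\gamma=I+2i\eta(P_0-P_\gamma)R_0(\zeta)U^*+o(1).
\]
Fix $\varepsilon\in(0,1)$ and choose $a$ with $|P_0-(I-E)|\le\varepsilon$ on $(a,\infty)$. Let $\Pi$ equal $I-E$ on $(-\infty,a]$ and $P_\gamma$ on $(a,\infty)$. Since $\|\eta R_0(\zeta)\|=1$, the operator $V_\gamma$ differs by at most $2\varepsilon+o(1)$ from
\[
I+2i\eta(I-E-\Pi)R_0(\zeta)U^*=\big(\Pi+(I-\Pi)C_0\big)U^* .
\]
As $\Pi$ is an orthogonal projection, the last operator has norm at most $\sqrt2$. Hence $\limsup_{\gamma\to0}\|V_\gamma\|^2\le2$.

To estimate $e_\gamma$, put $r=|\gamma||\Theta_-|/|\Theta_+|$. By \eqref{2.1} and \eqref{6.2}, there is $a$, independent of $\gamma$, such that on $(a,\infty)$
\[
r'\ge2\eta(1-\varepsilon)r,\qquad |\Theta_\gamma|^2\ge(1-\varepsilon)|\Theta_+|^2(1+r^2).
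\]
Using $|\Theta_+||\Theta_-|\ge1$, we obtain
\[
\int_a^\infty|e_\gamma|^2\le\frac1{1-\varepsilon}\int_a^\infty\frac{2\eta r}{1+r^2}\le\frac1{(1-\varepsilon)^2}\int_a^\infty\frac{r'}{1+r^2}\le\frac{\pi}{2(1-\varepsilon)^2}.
\]
The integral over $(-\infty,a]$ tends to zero, so $\limsup\|e_\gamma\|^2\le\pi/2$. Since $e_\gamma\perp\cK e_\gamma$, this proves \eqref{6.1}. Together with Lemma \ref{l4.1}(ii), the bound also shows that $N^*e_\gamma\to0$ and $N^*\cK e_\gamma\to0$. Hence $\|(H_\gamma-I)N\|\to0$.
\end{proof}

On $\widehat\cH=\cH\oplus\bigoplus_{k\ge1}\C^2$ define
\[
A=D(q)\oplus\bigoplus_{k\ge1}\diag(z_k,\bar z_k),\qquad J=\sigma_3\oplus\bigoplus_{k\ge1}\sigma_1,
\]
with $A$ on its natural domain. Then $A^*=JAJ$.

\begin{theorem}\label{t6.2}
Assume Hypothesis \ref{h5.1} and $\int_x^{x+1}|q|\to0$ as $x\to+\infty$. For small norming constants there is a bounded bijection $\cT\colon\widehat\cH\to\cH$ such that
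\[
D(q_\infty)=\cT A\cT^{-1},\qquad \cT^{-1}=J\cT^*\sigma_3,\qquad \|\cT\|=\|\cT^{-1}\|\le2 .
\]
In particular,
\begin{align*}
\sigma(D(q_\infty))&=\sigma(D(q))\cup Z\cup Z',\\
\spp(D(q_\infty))&=\spp(D(q))\cup Z,\\
\se(D(q_\infty))&=\se(D(q))\cup Z'.
\end{align*}
\end{theorem}

\begin{proof}
We keep the conditions imposed in Theorem \ref{t5.2}. For $h=(F,(\alpha_j,\beta_j)_{j\ge1})\in\widehat\cH$ define
\[
\cT_0h=F,\qquad \cT_kh=V_k\cT_{k-1}h+\alpha_ke_k+\beta_k\cK e_k .
\]
Let $\Pi_k$ be the orthogonal projection onto $\cH$ and the first $k$ copies of $\C^2$. By Lemma \ref{l4.1}(i) and induction,
\begin{equation}\label{6.3}
\cT_k^*\sigma_3\cT_k=J\Pi_k,\qquad \cT_kJ\cT_k^*=\sigma_3,\qquad D(q_k)\cT_k\supseteq\cT_kA .
\end{equation}

We claim that $S_k=\cT_k\cT_k^*$ satisfies $S_k\equiv I$ and $\|S_k\|<4$ for small norming constants. This is true for $k=0$. Suppose that $S_{k-1}=I+N$ with $N\in\cN$ and $\|S_{k-1}\|<4$. Apply Lemma \ref{l6.1} to $p=q_{k-1}$, $\zeta=z_k$, and $\gamma=\gamma_k$. Then $S_k=H_\gamma+V_\gamma NV_\gamma^*\equiv I$, and
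\[
S_k=H_\gamma+N+o(1)\qquad(\gamma\to0).
\]
For fixed $a$ we have $\|(H_\gamma-I)(I-\chi_a)\|\to0$. Since $H_\gamma$ and $N$ are self-adjoint, $S_k$ differs by at most $2\|\chi_aN\|+o(1)$ from the block diagonal operator
\[
(I-\chi_a)S_{k-1}(I-\chi_a)+\chi_aH_\gamma\chi_a .
\]
Letting first $\gamma\to0$ and then $a\to\infty$ gives
\[
\limsup_{\gamma\to0}\|S_k\|\le\max\{\|S_{k-1}\|,\ 2+\pi/2\}<4 ,
\]
which proves the claim.

Choose dense sequences $(F_j)$ in $\cH$ and $(h_j)$ in $\widehat\cH$ with $h_j=\Pi_jh_j$. As $\gamma_k\to0$, $V_k$ and $V_k^*$ tend strongly to $I$, while $e_k$ and $\cK e_k$ tend weakly to zero. We may therefore also require
\[
\|(\cT_k-\cT_{k-1})h_j\|+\|(\cT_k^*-\cT_{k-1}^*)F_j\|\le2^{-k},\qquad j<k .
\]
Since $\|\cT_k\|<2$, there is an operator $\cT$ with $\|\cT\|\le2$ such that $\cT_k\to\cT$ and $\cT_k^*\to\cT^*$ strongly. The first two identities in \eqref{6.3} pass to the limit and show that $J\cT^*\sigma_3$ is the inverse of $\cT$.

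Let $h\in\dom A$, and let $F\in\dom D(q_\infty)$ have compact support. By \eqref{6.3}, $[\cT_kAh,F]=[\cT_kh,D(q_k)F]$. In the limit, $[\cT Ah,F]=[\cT h,D(q_\infty)F]$. Theorem \ref{t2.2}(i) now gives $\cT A\cT^{-1}\subseteq D(q_\infty)$. Both operators are self-adjoint for $[\cdot,\cdot]$, so they are equal. The spectra are read off from $A$.
\end{proof}

We end with the inverse problem for the spectrum as a set.

\begin{corollary}\label{c6.3}
For $\Sigma\subseteq\C$ the following are equivalent:

$(i)$ $\Sigma=\sigma(D(q))$ for some $q\in L^1_\loc(\R)$.

$(ii)$ $\Sigma=\se(D(q))$ for some $q\in L^1_\loc(\R)$.

$(iii)$ $\Sigma$ is closed, invariant under complex conjugation, and contains $\R$.

\noindent In $(i)$ and $(ii)$ one can take $q\in C^\infty(\R)$ with $D(q)$ similar to a normal operator. One can take $q$ bounded as well if and only if $d=\sup_{z\in\Sigma}|\Im z|<\infty$. In that case $\|q\|_\infty\le2d+\varepsilon$ can be achieved for any $\varepsilon>0$.
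\end{corollary}

\begin{proof}
The necessity of (iii) is in \cite[Section 5]{CGHL}; see also Section 2. Since $D(0)$ is self-adjoint and $\|D(q)-D(0)\|=\|q\|_\infty$, we also have $d\le\|q\|_\infty$.

Assume (iii), and apply Theorem \ref{t6.2} to the zero background, for which $A$ is normal. If $\Sigma=\R$ there is nothing to insert. For (i), let $(z_k)$ enumerate a countable dense subset of $\Sigma\cap\C_+$, stopping the construction if this set is finite. For (ii), list each point of that subset infinitely often. Then shift the $k$th term by a real number of modulus less than $1/k$ so that all terms become distinct. This gives $\R\cup Z'=\Sigma$.

Each $q_k$ is smooth, and $P_\gamma(x)$ is jointly smooth in $x$ and $\gamma$. We may thus require $\|q_k-q_{k-1}\|_{C^k([-k,k])}\le2^{-k}$, which makes $q_\infty$ smooth. Finally, suppose that $p$ is bounded and $p(x)\to0$ at $+\infty$. By \eqref{6.2} the same holds for $\hat p$ and $p^\gamma$. Since $|p^\gamma-\hat p|\le2\eta$, Lemma \ref{l4.1}(ii) gives $\limsup_{\gamma\to0}\|p^\gamma\|_\infty\le\max\{\|p\|_\infty,2\eta\}$. So $\|q_k\|_\infty<2d+\varepsilon$ can be maintained at every step.
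\end{proof}

For instance, there is a smooth potential whose eigenvalues are exactly the nonreal points of $\mathbb Q+i\mathbb Q$. Its Lax operator has empty resolvent set and is similar to a normal operator.

\end{document}
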